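\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}

\begin{document}

\begin{center}
{\large\bf The number of measurements needed in\\ quantum free energy - work relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{20pt}
{\footnotesize\noindent{\bf Abstract: }
We determine how accurately a free energy difference can be measured on a quantum system that is coupled, with arbitrary strength, to an unknown and unobserved reservoir, when the system is measured at most $n$ times per run. Projective measurements at suitable random times give the moments of a positive work distribution that obeys the Jarzynski relation. The resulting accuracy is fixed by the best relative approximation of an exponential by a polynomial of degree $n$. It is exactly optimal: no driving protocol, feedback, quantum memory or number of runs does better. For a change $V$ of the Hamiltonian there is a sharp transition at $n=\beta(V_{\max}-V_{\min})/2$. Classically one measurement per run is always enough.\par}

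\vspace{20pt}

\section{Introduction}

Free energy differences decide which configurations of a system are favoured and how much work it costs to pass between them. For a molecule in a solvent or an impurity in a solid they depend on an environment whose Hamiltonian is seldom known, and so they have to be measured.

The Jarzynski relation \cite{J1} turns this into a measurement of work. Start in equilibrium at inverse temperature $\beta$ and change the Hamiltonian of the system at any speed. Then the work $W$ and the free energy difference $\Delta F$ satisfy
\begin{equation}\label{jar}
\langle e^{-\beta W}\rangle=e^{-\beta\Delta F}.
\end{equation}
Classically $W$ is read off from the path of the system. No knowledge of the reservoir is needed, even at strong coupling \cite{J2}. For a sudden change by a potential $V$, a single observation of $V$ in each run suffices \cite{Z}.

De Roeck and Maes \cite{DM} asked for a quantum procedure that likewise measures $\Delta F$ on the level of the subsystem. They obtained \eqref{jar} for a work that is a function of the outcomes of repeated measurements. That function, however, depends on the reservoir, and it cannot be evaluated by someone who has only the record of the subsystem.

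In this paper we remove the dependence on the reservoir and find exactly what that costs. Let $V$ be the change of the Hamiltonian and let $a=\beta(V_{\max}-V_{\min})/2$. With $n$ measurements per run, the best accuracy on $\beta\Delta F$ that can be guaranteed for all reservoirs is
\begin{equation}\label{main}
\varepsilon_n=\artanh\delta_n,\qquad
\delta_n\equiv\min_{\deg p\le n}\ \max_{-1\le x\le1}\big|1-e^{ax}p(x)\big|,
\end{equation}
where $p$ runs over real polynomials. Two-outcome projective measurements reach this accuracy. For large $a$ it changes from large to small at $n=a$, within a window of width $O(a^{1/3})$.

\section{Previous results}

Kurchan \cite{K} and Tasaki \cite{T} measure the energy of a closed system twice. Campisi, Talkner and H\"anggi showed that the resulting relation covers open systems at any coupling \cite{CTH1} and survives intermediate measurements \cite{CTH2}. The energy measured there is that of system and reservoir together.

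In \cite{DM} the reservoir energies $E_t$ are summed out. A history $\omega$ of the subsystem is given the work
\begin{equation}\label{dm}
W(\omega)=\Delta E^S(\omega)-\frac1\beta\ln\big\langle e^{-\beta(E_n-E_0)}\big\rangle(\omega),
\end{equation}
where $\Delta E^S$ is the energy change of the subsystem and the expectation is conditional on $\omega$. In the weak coupling limit the heat is determined by $\omega$. At finite coupling the last term requires the dynamics of the reservoir.

Several later proposals avoid measuring the energy of the reservoir. Integrating the measured power violates \eqref{jar} in general \cite{VWT}. A single measurement on the subsystem leads to a modified relation with a correction term \cite{SLC}. Beyer and Strunz \cite{BS} define an externally measurable work, for which not even $V$ has to be known, and obtain an inequality that bounds $\Delta F$ from above. Interferometry with an ancilla \cite{Do,Ma} gives the characteristic function of the work at real arguments, also for open systems \cite{Ca}. It needs an ancilla that remains coherently coupled during the protocol, and $\Delta F$ must then be reconstructed from that function. Work functionals on complex time contours \cite{FQ,ABC,AS} are exact, but their paths are not measurement records. To our knowledge it was not known what $n$ measurements on the subsystem can tell about $\Delta F$ when the reservoir is arbitrary.

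Our argument compares the quantum problem with coin tossing. Suppose that a coin with outcomes $\pm1$ has a random mean $x$, with law $\nu$, and is tossed $n$ times. Repeating this reveals the first $n$ moments of $\nu$ and nothing else \cite{TKV}. Estimating $\int e^{-ax}\nu(dx)$ is then a problem of polynomial approximation, and lower bounds come from two laws with equal moments, as in \cite{LNS,CL}. We show that the quantum problem is neither harder nor easier.

The role of $\nu$ is played by the measure of Bessis, Moussa and Villani \cite{BMV}, who introduced it to bound partition functions by moments. Its positivity is Stahl's theorem \cite{St,Er}. Its moments are correlation functions in imaginary time, and we show that the $k$-th one can be measured with $k$ real-time measurements. The case $k=2$ amounts to sampling a time from the kernel of quantum belief propagation \cite{Ha}, as was done in \cite{PW}. For general $k$ we deform a time contour, a device familiar from \cite{ABC}, and we use the known fact that two-outcome measurements produce anticommutators \cite{Fr,Dr}. For the converse we construct reservoirs that make the subsystem behave like the coin under every protocol.

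\section{Formulation of the problem}\label{form}

We put $\hbar=1$. The Hilbert spaces $\cH_S$ of the subsystem and $\cH_R$ of the reservoir have finite dimension. The Hamiltonian is initially
\[
H=H^S+H^R+\gamma H^I
\]
and finally $H+V$, where $V$ acts on $\cH_S$ and is not a multiple of the identity. The experimenter knows only $\beta$ and $V$. Thus $\cH_R$ may have any finite dimension and $H$ may be any self-adjoint operator on $\cH_S\otimes\cH_R$. We call such a choice an {\it environment}. The initial state and the free energy difference are
\begin{equation}\label{free}
\rho\equiv\frac{e^{-\beta H}}{\Tr e^{-\beta H}},\qquad
\Delta F\equiv-\frac1\beta\ln\frac{\Tr e^{-\beta(H+V)}}{\Tr e^{-\beta H}} .
\end{equation}
These include the coupling, as in \cite{CTH1}. For $\gamma=0$ they are the product state and the bare free energy difference used in \cite{DM}. Adding a constant to $V$ shifts $\Delta F$ by that constant. We therefore let the extreme eigenvalues of $V$ be $\pm v$, with eigenvectors $|\pm\rangle$, and write
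\[
A\equiv V/v,\qquad a\equiv\beta v .
\]

An {\it $n$-probe run} starts from $\rho$ and from a pure state of a finite-dimensional memory $\cH_M$. It consists of $n$ steps, each with two parts.
\begin{enumerate}
\item System and reservoir evolve for a time $\tau>0$ with Hamiltonian $H+B(t)$. The driving $B(t)$ is any integrable family of self-adjoint operators on $\cH_S$.
\item An instantaneous measurement is made. It has finitely many Kraus operators $K$ on $\cH_S\otimes\cH_M$, with $\sum K^\star K=1$, and one records which $K$ occurred.
\end{enumerate}
The choice of $\tau$, $B$ and the $K$'s may depend on all earlier outcomes and, measurably, on a random seed. The trivial measurement is allowed, so $n$ is only an upper limit. Operations on the memory alone can be absorbed in the $K$'s. The stepwise driving and the subsystem energy measurements of \cite{DM} are an example without memory. An apparatus that stays coupled to the system between the measurements is not included.

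An {\it $n$-probe experiment} is a fixed finite number of such runs. Each starts afresh from $\rho$ and may depend on the records of the earlier ones. The output is an estimate $\widehat F$, which can be any measurable function of the seed and the records. We call an accuracy $\varepsilon$ attainable if for each $\eta>0$ there is an $n$-probe experiment with
\begin{equation}\label{acc}
\Prob\big[\,\beta|\widehat F-\Delta F|>\varepsilon\,\big]\le\eta\qquad\text{in every environment.}
\end{equation}
The problem is to find the infimum $\varepsilon_n$ of the attainable accuracies. Since the number of runs is free, $\varepsilon_n$ is the error that no amount of statistics removes.

\section{Results}

\subsection{Repeated measurements}\label{rep}

Draw $k$ independent times from the probability density
\begin{equation}\label{g}
g(t)\equiv\frac{2}{\beta}\,\frac1{\sqrt{e^{2\pi|t|/\beta}-1}},\qquad t<0,
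\end{equation}
and order them as $t_1<\dots<t_k$. The weight of $t<-T$ is $\frac2\pi\arcsin e^{-\pi T/\beta}$, so each time is typically of order $\beta$. Draw also independent thresholds $\theta_1,\dots,\theta_k$, uniform on $[-1,1]$. At time $t_j$, ask whether $A$ is above or below $\theta_j$. The outcome $\sigma_j=\pm1$ has the projection
\[
P^{\theta_j}_{\sigma_j}\equiv\tfrac12\big[1+\sigma_j\sgn(A-\theta_j)\big],\qquad \sgn 0\equiv1 .
\]
There is no driving and no memory. Write $O(t)\equiv e^{iHt}Oe^{-iHt}$. For given times and thresholds, the outcomes have probability
\begin{equation}\label{path}
\Tr[G\rho\,G^\star],\qquad G\equiv P^{\theta_k}_{\sigma_k}(t_k)\cdots P^{\theta_1}_{\sigma_1}(t_1).
\end{equation}
We denote by $\langle\cdot\rangle_k$ the average over times, thresholds and outcomes.

Stahl's theorem \cite{St}, in the form given in \cite{Er}, says that for Hermitian matrices $C$ and $A$ the function $s\mapsto\Tr e^{C-sA}$ is the Laplace transform of a positive measure supported between the extreme eigenvalues of $A$. Each environment therefore has a probability measure $\mu$ on $[-1,1]$ with
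\begin{equation}\label{bmv}
\frac{\Tr e^{-\beta H-sA}}{\Tr e^{-\beta H}}=\int e^{-sx}\mu(dx).
\end{equation}
{\it In every environment and for every $k\ge1$,}
\begin{equation}\label{mom}
\langle\sigma_1\cdots\sigma_k\rangle_k=\mu_k\equiv\int x^k\mu(dx).
\end{equation}

One can regard $w=vx$ as the work of switching on $V$ suddenly at time zero. Under $\mu$ its mean is the mean work $\Tr\rho V$, and \eqref{bmv} at $s=a$ is the Jarzynski relation
\begin{equation}\label{qjar}
\int e^{-ax}\mu(dx)=e^{-\beta\Delta F}.
\end{equation}
By \eqref{mom}, the moments of this work are visible in the history of the subsystem before the switch. The measurements do disturb the state, and \eqref{mom} is exact with that disturbance included.

To prove \eqref{mom} we first sum over the outcomes. For any operator $Y$,
\[
\sum_{\sigma=\pm1}\sigma P^\theta_\sigma YP^\theta_\sigma=\tfrac12\{\sgn(A-\theta),Y\},
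\]
and the average of $\sgn(A-\theta)$ over $\theta$ is $A$. With $\cA_tY\equiv\frac12\{A(t),Y\}$ we get
\begin{equation}\label{nest}
\langle\sigma_1\cdots\sigma_k\rangle_k
=k!\int_{t_1<\dots<t_k<0}\Tr[\cA_{t_k}\cdots\cA_{t_1}\rho]\prod_{j=1}^kg(t_j)\,dt_j .
\end{equation}

Next consider, on the strip $0<\operatorname{Im}\zeta<\beta$, the function
\[
\Lambda(\zeta)\equiv\big(1-e^{-2\pi\zeta/\beta}\big)^{-1/2}.
\]
The expression in brackets avoids $(-\infty,1]$, so the principal branch is holomorphic. Uniformly in $\operatorname{Im}\zeta$, it tends to $0$ as $\operatorname{Re}\zeta\to-\infty$ and to $1$ as $\operatorname{Re}\zeta\to+\infty$. Its boundary values satisfy
\begin{equation}\label{bv}
\begin{aligned}
\Lambda(t)&=\Lambda(t+i\beta)&&\text{for }t>0,\\
\Lambda(t)&=-\Lambda(t+i\beta)=-\tfrac{i\beta}2\,g(t)&&\text{for }t<0.
\end{aligned}
\end{equation}
Fix a real $s$, and let $U(\zeta,\zeta')$ be the propagator from $\zeta'$ to $\zeta$ of
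\[
\frac{dU}{d\zeta}=-i\Big[H+\frac s\beta\Lambda(\zeta)A\Big]U .
\]
This is a linear equation with holomorphic coefficients on a simply connected domain, so $U$ does not depend on the path. We may move horizontal paths onto the edges of the strip. Indeed $|\Lambda(t+iy)|\le|1-e^{-2\pi t/\beta}|^{-1/2}$ is locally integrable in $t$, so the coefficients converge in $L^1$ and the propagators converge.

For $L>0$, go from $L+i\beta$ to $L$ along the other three sides of the rectangle with corners $\pm L$ and $\pm L+i\beta$:
\begin{multline}\label{rect}
U(L,L+i\beta)=U(L,0)\,U(0,-L)\,U(-L,-L+i\beta)\\
\times U(-L+i\beta,i\beta)\,U(i\beta,L+i\beta).
\end{multline}
By the first line of \eqref{bv}, the first and last factors are inverse to each other, and they cancel in the trace. By the second line, the generator for $t<0$ is $-iH-\frac s2gA$ on the lower edge and $-iH+\frac s2gA$ on the upper edge. Each is minus the adjoint of the other, so
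\[
U(-L+i\beta,i\beta)=M_L^\star,\qquad M_L\equiv U(0,-L),\qquad \|M_L\|\le e^{|s|/2}.
\]
As $L\to\infty$, the left-hand side of \eqref{rect} tends to $e^{-\beta H-sA}$ and the middle factor tends to $e^{-\beta H}$. Hence
\begin{equation}\label{surv}
\frac{\Tr e^{-\beta H-sA}}{\Tr e^{-\beta H}}=\lim_{L\to\infty}\Tr[M_L\,\rho\,M_L^\star].
\end{equation}
The operator $Y_t\equiv e^{iHt}U(t,-L)\rho\,U(t,-L)^\star e^{-iHt}$ solves $\dot Y_t=-s\,g(t)\cA_tY_t$ with $Y_{-L}=\rho$. Since $\cA_t$ is a contraction in trace norm and $\int g=1$, its Dyson series converges uniformly in $L$. By \eqref{nest}, the limit in \eqref{surv} is
\[
1+\sum_{k\ge1}\frac{(-s)^k}{k!}\,\langle\sigma_1\cdots\sigma_k\rangle_k .
\]
Comparing powers of $s$ with \eqref{bmv} gives \eqref{mom}.

\subsection{Resetting reservoirs}\label{reset}

We now construct environments in which the moments are all that can be learned. For $x\in[-1,1]$ put
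\[
\rho_x\equiv\frac{1+x}2\,|+\rangle\langle+|\;+\;\frac{1-x}2\,|-\rangle\langle-| .
\]
Take an $n$-probe run with a fixed seed, and a record $\omega$ with Kraus operators $K_1,\dots,K_n$. Let $q_x(\omega)$ be the probability that $\omega$ would have if each measurement met a new copy of $\rho_x$. That is, with $\xi_0$ the initial state of the memory,
\begin{equation}\label{coin}
q_x(\omega)\equiv\Tr\xi_n,\qquad \xi_j\equiv\Tr_S\big[K_j(\rho_x\otimes\xi_{j-1})K_j^\star\big].
\end{equation}
This is a polynomial in $x$ of degree at most $n$.

{\it For each $n$ and each finitely supported probability measure $\nu$ on $[-1,1]$ there is a sequence of environments along which}
\begin{equation}\label{lim}
e^{-\beta\Delta F}\to\int e^{-ax}\nu(dx),\qquad
\Prob[\omega]\to\int q_x(\omega)\,\nu(dx),
\end{equation}
{\it for every $n$-probe run and every record $\omega$.}

The mechanism is rapid spontaneous emission, as in the model of Weisskopf and Wigner \cite{WW}. After each disturbance the subsystem returns to $\rho_x$ by emitting a quantum, which the reservoir stores.

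We first take $\nu$ concentrated at one point $x$. Let $\psi\in\cH_S\otimes\mathbb C^2$ be a purification of $\rho_x$, and complete it with vectors $e_i$ to an orthonormal basis. Fix a positive integer $\ell$. A letter is a pair $(i,j)$ with $1\le j\le\ell^2$. Let $\mathcal W$ have as an orthonormal basis the words $u$ of length $|u|\le n$, including the empty word $\emptyset$, and set $\cH_R\equiv\mathbb C^2\otimes\mathcal W$. For each $i$ and each word with $|u|<n$, the $\ell^2+1$ vectors
\[
e_i\otimes u,\qquad \psi\otimes u(i,j)\quad(1\le j\le\ell^2)
\]
span a {\it block}. Here $u(i,j)$ is $u$ with one letter appended. The blocks are mutually orthogonal. The basis vectors outside them are $\Omega\equiv\psi\otimes\emptyset$ and the $e_i\otimes u$ with $|u|=n$.

We put $H\Omega=0$, and $H=\ell$ on the $e_i\otimes u$ with $|u|=n$. On each block we let $H$ have the eigenvalues $\ell+j/\ell$, $0\le j\le\ell^2$, with eigenvectors that all have squared overlap $1/(\ell^2+1)$ with $e_i\otimes u$.

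The dimension is polynomial in $\ell$ and all excited energies are at least $\ell$. Hence, as $\ell\to\infty$, we have $\Tr e^{-\beta H}\to1$ and $\|\rho-|\Omega\rangle\langle\Omega|\,\|_1\to0$. All eigenvalues of $H+V$ except the lowest one, $E$, are at least $\ell-v$. Moreover $E\le\langle\Omega,V\Omega\rangle=vx$, so the corresponding eigenvector $\Omega'$ satisfies
\[
\ell\,\big(1-|\langle\Omega,\Omega'\rangle|^2\big)\le\langle\Omega',H\Omega'\rangle\le2v .
\]
Therefore also $E\ge\langle\Omega',V\Omega'\rangle\to vx$. This proves $e^{-\beta\Delta F}\to e^{-ax}$.

For the second limit we may start the run from $\Omega$. Let $P\equiv|\psi\rangle\langle\psi|\otimes1$ and $Q\equiv1-P$. For $0\le k\le n$, let $\cF_k$ be the span of $\Omega$ and the blocks with $|u|<k$, tensored with $\cH_M$. Both $H$ and $Q$ leave $\cF_k$ invariant. For $k<n$, operators on $\cH_S\otimes\cH_M$ map $\cF_k$ into $\cF_{k+1}$. On $\cF_n$ we have
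\begin{equation}\label{decay}
Qe^{-iHt}Q=\varphi_\ell(t)\,Q,\qquad
\varphi_\ell(t)\equiv\frac1{\ell^2+1}\sum_{j=0}^{\ell^2}e^{-i(\ell+j/\ell)t}.
\end{equation}
Here $|\varphi_\ell|\le1$, and $|\varphi_\ell(t)|\le[(\ell^2+1)|\sin(t/2\ell)|]^{-1}\to0$ for each $t\neq0$.

Call a bounded sequence of vectors $\Phi=\Phi_\ell$ {\it outgoing} if $\|Qe^{-iHt}\Phi\|\to0$ for each $t>0$. The initial vector is outgoing. By \eqref{decay}, so is every bounded sequence in $Q\cF_n$. The property is preserved by sums, by fixed operators on $\cH_M$, and by $e^{-iH\tau}$ with $\tau>0$. We show by induction that after $k$ measurements the unnormalized state vector is, up to $o(1)$, an outgoing $\Phi\in\cF_k$. Assume this for some $k<n$.

The next period of driving only contributes a phase. To see this, subtract the scalar $\langle\psi,B(t)\psi\rangle$ from $B(t)$, so that $PB(t)P=0$. Let $U_B$ be the driven propagator and $b\equiv\int_0^\tau\|B(t)\|dt$. Cut $[0,\tau]$ into $r$ intervals $I$ that each carry $b/r$ of this integral. In the interaction picture, $U_B$ is a product of $r$ unitaries. Telescoping that product and expanding each factor to first order gives
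\begin{equation}\label{tele}
\|U_B\Phi-e^{-iH\tau}\Phi\|\le\sum_I\Big\|\int_Ie^{iHt}B(t)e^{-iHt}\Phi\,dt\Big\|+\frac{b^2}{2r}\|\Phi\| .
\end{equation}
Insert $1=Q+P$ to the right of $B(t)$. The term with $Q$ tends to zero by dominated convergence, because $\Phi$ is outgoing. In the other term, $\chi(t)\equiv B(t)Pe^{-iHt}\Phi$ lies in $Q\cF_n$. So by \eqref{decay} and dominated convergence,
\[
\Big\|\int_Ie^{iHt}\chi(t)\,dt\Big\|^2\le\|\Phi\|^2\int_I\!\int_I|\varphi_\ell(t-t')|\,\|B(t)\|\,\|B(t')\|\,dt\,dt'\to0 .
\]
Taking first $\ell\to\infty$ and then $r\to\infty$ shows that the left-hand side of \eqref{tele} tends to zero.

Up to a phase and $o(1)$, the next measurement thus acts on $\Phi'\equiv e^{-iH\tau}\Phi$, and $\|Q\Phi'\|\to0$. Consequently
\[
K_{k+1}\Phi'=\langle\psi|K_{k+1}|\psi\rangle\,\Phi'+QK_{k+1}P\Phi'+o(1),
\]
where $\langle\psi|K_{k+1}|\psi\rangle$ acts on $\cH_M$. Both terms are outgoing and lie in $\cF_{k+1}$, which completes the induction.

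Since $\Phi'=P\Phi'+o(1)$, the reduced state on $\cH_S\otimes\cH_M$ just before each measurement is, up to $o(1)$, the product of $\rho_x$ and the state of the memory. The latter does not change between measurements. In the limit it therefore obeys the recursion \eqref{coin}, and $\Prob[\omega]\to q_x(\omega)$.

For general $\nu$, take the direct sum of these reservoirs over the points $x$ in its support, and add $-\beta^{-1}\ln\nu(\{x\})$ to the Hamiltonian in sector $x$. The sectors then have equilibrium weights $\nu(\{x\})$, and no operation on the subsystem connects them. This gives \eqref{lim}.

\subsection{Optimal accuracy}\label{opt}

Let $p(x)=\sum_{k\le n}c_kx^k$ attain the minimum $\delta_n$ in \eqref{main}. We have $0<\delta_n<1$, since $e^{-ax}$ is not a polynomial and a small positive constant already has error less than one. Put $C\equiv\sum_{k\ge1}|c_k|$. In each run, choose $k\in\{1,\dots,n\}$ with probability $|c_k|/C$, make the $k$ measurements of Section \ref{rep}, and give the history the weight
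\begin{equation}\label{X}
X(\omega)\equiv c_0+C\,\sgn(c_k)\,\sigma_1\cdots\sigma_k .
\end{equation}
If $C=0$, take $X=c_0$. This weight replaces $e^{-\beta W(\omega)}$. In contrast to \eqref{dm}, it is computed from the record and the number $a$ alone.

Our main result is the following. {\it In every environment,}
\begin{equation}\label{two}
(1-\delta_n)\,e^{-\beta\Delta F}\le\langle X\rangle\le(1+\delta_n)\,e^{-\beta\Delta F},
\end{equation}
{\it and this is optimal among all $n$-probe experiments:}
\begin{equation}\label{exact}
\varepsilon_n=\artanh\delta_n .
\end{equation}
{\it Moreover, if $\varepsilon<\artanh\delta_n$, then for every $n$-probe experiment the supremum over environments of the probability in \eqref{acc} is at least $1/2$.}

By \eqref{mom}, $\langle X\rangle=\int p\,d\mu$. The polynomial $p$ lies between $(1\pm\delta_n)e^{-ax}$ and $\mu$ is positive, so \eqref{two} follows from \eqref{qjar}. It can be rewritten as
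\begin{equation}\label{log}
\Big|\ln\frac{\langle X\rangle}{\sqrt{1-\delta_n^2}}+\beta\Delta F\Big|\le\artanh\delta_n .
\end{equation}

For the rest we use Chebyshev's alternation theorem \cite{Ch}: there are points $x_0<\dots<x_{n+1}$ in $[-1,1]$ at which $1-e^{ax}p(x)$ takes the values $\pm\delta_n$ alternately.

In particular $p$ interpolates $e^{-ax}$ at $n+1$ points of $[-1,1]$. In Newton's interpolation formula the $k$-th divided difference is at most $a^ke^a/k!$ in modulus. It multiplies a polynomial whose coefficients have absolute sum at most $2^k$. Hence $|X|\le\sum_k|c_k|\le e^{3a}$, while $\langle X\rangle\ge(1-\delta_n)e^{-a}$. By Hoeffding's inequality, the mean $\bar X$ of $N$ independent runs satisfies
\begin{equation}\label{hoef}
\Prob\big[\,|\bar X/\langle X\rangle-1|>r\,\big]\le2\exp\big[-\tfrac12Nr^2(1-\delta_n)^2e^{-8a}\big]
\end{equation}
for all $r>0$ and in every environment. Take $\beta\widehat F=-\ln(\bar X/\sqrt{1-\delta_n^2})$ when $\bar X>0$, and zero otherwise. By \eqref{log} and \eqref{hoef}, every $\varepsilon>\artanh\delta_n$ is attainable.

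For the converse, the numbers $\lambda_i\equiv\prod_{j\ne i}(x_i-x_j)^{-1}$ alternate in sign, and $\sum_i\lambda_if(x_i)=0$ for every polynomial $f$ of degree at most $n$. Let $\nu_\pm$ be the probability measure with weights proportional to $|\lambda_i|$ on those $x_i$ where the error is $\pm\delta_n$. Taking $f=1$ shows that the two normalizations agree. Thus $\nu_+$ and $\nu_-$ have the same moments up to order $n$. In particular $\int p\,d\nu_+=\int p\,d\nu_-$, which reads
\begin{equation}\label{gap}
(1-\delta_n)\int e^{-ax}\nu_+(dx)=(1+\delta_n)\int e^{-ax}\nu_-(dx).
\end{equation}

Take the two sequences of environments of Section \ref{reset} for $\nu_+$ and $\nu_-$. By \eqref{lim} and \eqref{gap}, their values of $\beta\Delta F$ differ in the limit by $2\artanh\delta_n$. On the other hand, $q_x(\omega)$ has degree at most $n$, so each record of a run has the same limiting probability in both. For a fixed seed, an experiment has finitely many possible records, and their probabilities are finite products of such terms. By dominated convergence over the seed, the total variation distance between the two laws of $\widehat F$ tends to zero.

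If $\varepsilon<\artanh\delta_n$, the two intervals of acceptable values of $\widehat F$ are eventually disjoint. The two probabilities of success then add up to at most $1+o(1)$. This proves the last assertion, and with it \eqref{exact}.

The lower bound is a statement about the worst environment, and the coupling grows without limit along the sequences used. Prior knowledge of the reservoir may allow a better accuracy. We also make no claim that the number of runs in \eqref{hoef} is optimal.

\subsection{Number of measurements}\label{num}

We now estimate $\varepsilon_n$. {\it For $a\ge1$ and $y>0$,}
\begin{align}
\varepsilon_n&\ge\tfrac23\,y^{3/2}&&\text{\it if }n=a-y\,a^{1/3},\label{below}\\
\tanh\varepsilon_n&\le4e^{-y}&&\text{\it if }n=a+y\,a^{1/3}.\label{above}
\end{align}
{\it For fixed $a>0$ and $n\to\infty$,}
\begin{equation}\label{asym}
\varepsilon_n\sim\frac{2\,(a/2)^{n+1}}{(n+1)!}.
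\end{equation}

At any fixed accuracy, therefore, $a+O(a^{1/3})$ measurements are necessary and sufficient. That is one measurement for every $2/\beta$ of the spread of $V$. At fixed $a$, the number needed for a small error $\varepsilon$ grows like $\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$. Given \eqref{exact}, these are questions of weighted polynomial approximation. The position of the threshold is the one suggested by potential theory \cite{ST}, and we give direct proofs.

For \eqref{below} we use the maximum principle in the manner of Mhaskar and Saff \cite{MS}. If $n=0$, then $\delta_0=\tanh a$ and $\varepsilon_0=a=y^{3/2}$. For $1\le n<a$, let $p$ be optimal and define
\[
x(z)\equiv1-\frac na+\frac n{2a}\Big(z+\frac1z\Big),\qquad
h(z)\equiv p(x(z))\,z^{-n}\,e^{a-n+n/z}.
\]
The function $h$ is holomorphic for $|z|\ge1$, including infinity. On $|z|=1$ we have $x(z)\in[-1,1]$ and $|h|=e^{ax}|p(x)|\le1+\delta_n$. The same bound therefore holds outside the circle.

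Choose $\phi>0$ with $\cosh^2\phi=a/n$. At $z=-e^{2\phi}$ we have $x(z)=-1$, and $p(-1)\ge(1-\delta_n)e^a$. Using $2a-n=n\cosh2\phi$, we find
\[
1+\delta_n\ge|h(-e^{2\phi})|\ge(1-\delta_n)\,e^{n(\sinh2\phi-2\phi)} .
\]
With $\kappa\equiv\tanh\phi=\sqrt{1-n/a}$ this becomes
\[
\varepsilon_n\ge a\big[\kappa-(1-\kappa^2)\artanh\kappa\big]
=a\sum_{j\ge1}\frac{2\kappa^{2j+1}}{4j^2-1}\ge\tfrac23\,a\kappa^3 .
\]
Since $a\kappa^3=y^{3/2}$, that is \eqref{below}.

For the other two statements we construct a polynomial. Put $m\equiv n+1$ and
\[
f_k(\theta)\equiv\cos\big[(m+k)\theta+a\sin\theta\big],\qquad k\ge0 .
\]
A bar now denotes the mean over $\theta\in[0,2\pi]$. In terms of the Bessel functions $J_k(a)=\overline{e^{i(k\theta-a\sin\theta)}}$,
\begin{gather*}
b_k\equiv\overline{f_k}=(-1)^{m+k}J_{m+k}(a),\\
2\,\overline{f_kf_l}=(1+\Gamma)_{kl},\qquad
\Gamma_{kl}\equiv(-1)^{k+l}J_{2m+k+l}(2a).
\end{gather*}
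Let $S\equiv\sum_{k\ge m}|J_k(a)|$ and $S'\equiv\sum_{k\ge2m}|J_k(2a)|$. On summable sequences we have $\|b\|_1=S$ and $\|\Gamma\|\le S'$.

Suppose $S'<1$, and define $d\equiv2(1+\Gamma)^{-1}b$ and $R\equiv\sum_kd_kf_k$. Then $1-R$ is orthogonal to every $f_k$. Expanding $\exp(-ae^{i\theta})$ gives
\[
e^{-a\cos\theta}\cos(m+j)\theta=\sum_{k\ge0}\frac{(-a)^k}{k!}f_{j+k}(\theta),\qquad j\ge0 .
\]
So the even continuous function $e^{-a\cos\theta}(1-R)$ has no Fourier components of order $m$ or higher. It is therefore a polynomial of degree at most $n$ in $x=\cos\theta$, and its error in the sense of \eqref{main} is $R$. Hence
\begin{equation}\label{bes}
\delta_n\le\|d\|_1\le\frac{2S}{1-S'} .
\end{equation}

To bound $S$, shift $\theta$ to $\theta+i\alpha$ in the integral for $J_k$, and use $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$. For $\alpha>0$ this gives
\[
|J_k(a)|\le e^{-k\alpha}\,\overline{e^{a\sinh\alpha\cos\theta}}\le e^{-k\alpha+a\sinh\alpha}\sqrt{\frac{\pi}{8a\sinh\alpha}} .
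\]
Take $\alpha=a^{-1/3}\le1$. Then $\alpha^{-2}\le a\sinh\alpha\le a\alpha+\frac15$ and $1-e^{-\alpha}\ge(1-e^{-1})\alpha$. Summing over $k\ge m$,
\[
S\le\frac{e^{1/5}\sqrt{\pi/8}}{1-e^{-1}}\;e^{-(m-a)\alpha}\le\tfrac54\,e^{-y}.
\]
The same estimate for $2m$ and $2a$ gives $S'\le\frac54e^{-y}$. If $4e^{-y}\ge1$, then \eqref{above} is trivial. Otherwise $S'\le5/16$, and \eqref{bes} yields $\delta_n\le\frac{40}{11}e^{-y}$. This proves \eqref{above}.

Finally, fix $a$ and let $n\to\infty$. Since $J_k(a)\sim(a/2)^k/k!$, we have $S'\to0$ and $S\sim J_m(a)$. From $d=2b-\Gamma d$ it follows that $|d_0|\sim2J_m(a)$ and $\sum_{k\ge1}|d_k|=o(J_m(a))$. For $m>a$ the phase of $f_0$ increases from $0$ to $m\pi$ on $[0,\pi]$. So for large $n$ the error $R$ alternates in sign at $n+2$ points, with modulus at least $|d_0|-\sum_{k\ge1}|d_k|$. By de la Vall\'ee Poussin's theorem \cite{Ch}, such an alternating modulus is a lower bound on $\delta_n$. Together with \eqref{bes} this gives $\delta_n\sim2J_m(a)$, which is \eqref{asym}.

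\subsection{Special cases}

\subsubsection{Commuting regime}
Suppose it is known that $[H,V]=0$. Then $\mu$ is the distribution of $A$ in the state $\rho$, and one measurement of $V$ gives $\langle e^{-\beta V}\rangle=e^{-\beta\Delta F}$. This is the classical formula of \cite{Z}. The need for a history with about $a$ measurements is thus a quantum effect.

\subsubsection{Bounds from given data}
For a particular environment the data can say more than \eqref{two}. By \eqref{mom} and \eqref{qjar}, $e^{-\beta\Delta F}$ lies between the minimum and the maximum of $\int e^{-ax}\nu(dx)$ over the probability measures on $[-1,1]$ with the measured moments $\mu_1,\dots,\mu_n$. Moment bounds of the kind proposed in \cite{BMV} thereby become measurable on the subsystem. For $n=1$ they are
\[
e^{-a\mu_1}\le e^{-\beta\Delta F}\le\cosh a-\mu_1\sinh a ,
\]
and the left inequality is the second law $\Delta F\le\Tr\rho V$. For every $n$, both extremes are attained by finitely supported measures, by Carath\'eodory's theorem. By \eqref{lim} they are limits of free energies of environments that no $n$-probe experiment can tell apart in the limit.

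\subsubsection{Real-valued work}
The weight \eqref{X} may be negative, and near the threshold this cannot be avoided. Suppose one insists on the form \eqref{jar}, with a real work $W(\omega)$ that is bounded below and is computed from the seed and record of an $n$-probe run. {\it If $1\le n<2a$, then}
\begin{equation}\label{pos}
\varepsilon\equiv\sup_{\rm environments}\big|\ln\langle e^{-\beta W}\rangle+\beta\Delta F\big|\ \ge\ \frac12\Big[2a-n-n\ln\frac{2a}n\Big].
\end{equation}
For large $a$, a real work that is independent of the reservoir therefore needs at least twice as many measurements as \eqref{X}, to leading order.

To prove \eqref{pos}, use \eqref{lim} with $\nu$ concentrated at $x=1-2\lambda$. By \eqref{coin} and dominated convergence, $\langle e^{-\beta W}\rangle$ tends to a polynomial $f(\lambda)$ that is a combination of the $\lambda^k(1-\lambda)^{n-k}$ with non-negative coefficients. Hence
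\[
e^{-a+2a\lambda+\varepsilon}\ge f(\lambda)\ge\lambda^nf(1)\ge\lambda^ne^{a-\varepsilon},
\]
and $\lambda=n/2a$ gives \eqref{pos}.

\subsubsection{No upper limit on the number of measurements}
One may use the whole Taylor series of $e^{-ax}$ in \eqref{X}. Then $k$ is a Poisson variable with parameter $a$, conditioned on $k\ge1$, and
\[
X(\omega)=1+(e^a-1)(-1)^k\sigma_1\cdots\sigma_k,\qquad\langle X\rangle=e^{-\beta\Delta F}
\]
in every environment. The mean number of measurements is at most $1+a$. For $a<\ln2$ the weight is positive, and $W(\omega)\equiv-\beta^{-1}\ln X(\omega)$ is a real path-dependent work that satisfies \eqref{jar} exactly, with no reference to the reservoir. Arbitrarily long histories must occur in any exact relation with a bounded weight. Otherwise \eqref{acc} would hold for some $n$ and every $\varepsilon>0$, whereas $\varepsilon_n>0$ by \eqref{exact}.

\end{document}
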